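# Exact transfer and sharp limits on the generation of nonclassical states in strongly coupled light-matter systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how well the Hopfield Hamiltonian can transfer and generate nonclassical states, keeping all counter-rotating and diamagnetic terms. A constant coupling never exchanges light and matter states exactly at resonance. Two coupling pulses separated by phase shifts do so at every coupling strength, up to a known one-mode squeezing, and six pulses remove that squeezing. For generation from classical inputs, we prove a lower bound on the Mandel $Q$ parameter that holds for any number of cavity and matter modes, any spectra, and any switching protocol. For a constant coupling it reads $1+Q\ge(\sqrt{4+s^2}-s)/(2\sqrt{1+s^2})$, where $s$ is the dimensionless diamagnetic coupling. The bound is sharp for every $s$ and every number of pulses. For one cavity mode and one matter mode, we obtain the optimum under constant coupling in closed form at every detuning. At resonance it is $Q=-\lambda/\sqrt{4+\lambda^2}$, where $\lambda$ is the vacuum Rabi splitting in units of the matter frequency. An explicit pulse sequence passes this limit and drives $Q$ exponentially toward $-1$ at any coupling, using at most one pulse more than the best possible sequence.

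## I. Introduction

The Hopfield Hamiltonian (HH) [1] describes collective matter excitations coupled to a cavity, from the strong to the ultrastrong regime [2,3]. Its counter-rotating terms create excitations in pairs. This makes it a source of nonclassical states, but it also disturbs the exchange of states between light and matter.

Tutunnikov, Rokaj, Cao, and Sadeghpour [4] studied both effects for one cavity mode and one matter mode with constant coupling. In their **Scheme I**, a displaced squeezed matter state passes its sub-Poissonian statistics to the cavity. In their **Scheme II**, a coherent cavity state evolves into a sub-Poissonian state. They computed the Mandel $Q$ parameter numerically. In Scheme II they found negative time averages only off resonance, and associated the effect with ultrastrong coupling. This leaves open whether the transfer can be exact and how negative $Q$ can become.

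Recent work on photon statistics addresses neighboring questions. Brorsen [5] proved that the vector-potential variance in a cavity ground state never exceeds its vacuum value, and that the incoherent part of the field is never sub-Poissonian. Welman and Hammes-Schiffer [6] simulated $Q(t)$ for a molecule under vibrational strong coupling. Modulating the coupling is known to generate photons and squeezing [7,8], and such modulations have been optimized numerically [9]. For a single oscillator, Janszky and Adam [10] showed that timed frequency jumps accumulate squeezing, and Visser [11] bounded the squeezing by the total variation of the logarithm of the frequency.

State transfer beyond the rotating-wave approximation has been obtained at special commensurate parameters [12,13]. Imperfect bosonic interfaces can also be combined into a perfect one by interference, generally with auxiliary squeezing [14–16]. For quantum nondemolition couplings, phase rotations suffice [17].

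Here, we solve both problems for the HH. For **Scheme I**, we construct an exact exchange of arbitrary states from coupling pulses and phase shifts alone. For **Scheme II**, we find the lowest $Q$ allowed in any multimode Hopfield system, which is our main result. We also find the exact optimum for the model of Ref. [4], and a fast protocol that goes far beyond it. To our knowledge, these optima have not been obtained before. All results are analytical.

## II. Hopfield Hamiltonian with a Switchable Coupling

### A. Multimode model

We take finitely many matter modes $(\hat X_j,\hat P_j)$ and cavity modes $(\hat q_k,\hat p_k)$, with positive frequencies $\Omega_j$ and $\omega_k$ and arbitrary real couplings $\lambda_{jk}$. With $\hbar=1$,

$$
\hat H=\sum_j\frac{\Omega_j}{2}\Big[\hat X_j^2+\Big(\hat P_j-\sum_k\lambda_{jk}\hat q_k\Big)^2\Big]+\sum_k\frac{\omega_k}{2}\big(\hat q_k^2+\hat p_k^2\big).\tag{1}
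$$

This includes disorder and any finite discretization of a continuum. We measure the coupling by the operator norm

$$
s=\|L\|,\qquad L_{jk}=\lambda_{jk}\sqrt{\Omega_j/\omega_k}.\tag{2}
$$

For one cavity mode, $s=\omega_d/\omega$, where $\omega_d^2=\omega\sum_j\Omega_j\lambda_j^2$ is the diamagnetic shift of the squared cavity frequency. We use the function

$$
g(s)=\frac s2+\sqrt{1+\frac{s^2}{4}}=e^{\operatorname{arsinh}(s/2)}.
$$

The *two-mode model* of Ref. [4] has $\Omega=1$, $\omega=\gamma$, and one coupling $\lambda>0$, so that $s=\lambda/\sqrt\gamma$. Its polariton frequencies $\Omega_\pm$ satisfy $\Omega_+\Omega_-=\gamma$. Their sum $\Sigma$ and difference $\Delta$ obey

$$
\Sigma^2=(1+\gamma)^2+\gamma\lambda^2,\qquad \Delta^2=(1-\gamma)^2+\gamma\lambda^2.
$$

For this model we write $\Gamma=\gamma+\lambda^2$ and $\mu=g(\lambda)^2$. Then $\mu-1=\lambda\sqrt\mu$, $\mu+\mu^{-1}=2+\lambda^2$, and $\Sigma^2=(\gamma+\mu)(\gamma+\mu^{-1})$.

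A *pulse* is an interval of constant nonzero coupling. A *phase shift* is a phase-space rotation of a bare mode while the coupling is off. In the two-mode model, any pair of phase shifts can be made by waiting with the cavity temporarily detuned. The schemes of Ref. [4] consist of a single pulse.

### B. Polariton modes and quadrature noise

Collect the canonical pairs as $\hat{\mathbf x}=(\hat P_j,\hat q_k)$ and $\hat{\mathbf y}=(-\hat X_j,\hat p_k)$, and let $D=\operatorname{diag}(\Omega_j,\omega_k)$. Then

$$
\hat H=\tfrac12|D^{1/2}\hat{\mathbf y}|^2+\tfrac12|WD^{-1/2}\hat{\mathbf x}|^2,\qquad
W=(DT_L^{\mathsf T}T_LD)^{1/2},\qquad
T_L=\begin{pmatrix}1&-L\\0&1\end{pmatrix}.
$$

The eigenvalues of $W$ are the polariton frequencies. To a linear observable $\hat\xi=\mathbf a\cdot\hat{\mathbf x}+\mathbf b\cdot\hat{\mathbf y}$ we assign the vectors

$$
\mathbf u=D^{1/2}\mathbf a,\qquad \mathbf v=D^{-1/2}\mathbf b,\qquad \mathbf z=W^{-1/2}\mathbf u+iW^{1/2}\mathbf v.
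$$

Heisenberg evolution acts as $\mathbf z\mapsto e^{iWt}\mathbf z$. It therefore conserves

$$
N_L(\hat\xi)=|\mathbf z|^2=\mathbf u^{\mathsf T}W^{-1}\mathbf u+\mathbf v^{\mathsf T}W\mathbf v.\tag{3}
$$

At zero coupling, $N_0=|\mathbf a|^2+|\mathbf b|^2$ is twice the variance of $\hat\xi$ in the bare vacuum. Phase shifts conserve $N_0$. For a sequence of pulses we propagate $\hat\xi$ backward, beginning with the last pulse.

Two inequalities, proved in App. A, control these quantities:

$$
N_{L'}(\hat\xi)\ge\frac{N_L(\hat\xi)}{g(\|L'-L\|)}\qquad\text{for every }\hat\xi,\tag{4}
$$

$$
N_L(\hat\xi)\ge\frac{N_0(\hat\xi)}{\sqrt{1+s^2}}\qquad\text{if }\hat\xi\text{ involves only light or only matter}.\tag{5}
$$

### C. Mandel $Q$ function

For a mode with $0<\langle\hat n\rangle<\infty$, the Mandel parameter is defined by $1+Q=\operatorname{Var}\hat n/\langle\hat n\rangle$. Negative $Q$ is nonclassical, and $Q=-1$ is the absolute minimum. A *photon mode* means any normalized combination of the cavity annihilation operators. A *matter mode* is defined likewise.

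For $0<w\le1$, an input is of *class $w$* if it is a mixture of Gaussian states, each satisfying $2\operatorname{Var}\hat\xi\ge w^2N_0(\hat\xi)$ for all $\hat\xi$. Class 1 contains every mixture of coherent states, and hence the input of Scheme II. The input of Scheme I, with matter width $w$, is of class $w$.

Appendix A also proves the following link between $Q$ and quadrature noise.

**Lemma.** Let a mode be in a mixture of Gaussian states whose quadrature variances are all at least $\sigma/2$, with $\sigma\le1$. Then $1+Q\ge\sigma$. Conversely, if a Gaussian state is displaced along a quadrature of variance $\sigma/2$, then $1+Q\to\sigma$ as the displacement grows.

## III. Scheme I. Exact Transfer Between Matter and Light

In the two-mode model, a pulse of duration $t$ acts on $(\hat q,\hat p;\hat P,-\hat X)$ by a symplectic matrix with $2\times2$ blocks,

$$
S=\begin{pmatrix}A&B\\C&G\end{pmatrix}.
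$$

We call an exchange *exact* if the diagonal blocks of the total evolution vanish. Each subsystem then receives the state of the other, up to a fixed one-mode Gaussian unitary. This applies to all states, including Fock and cat states.

The progress of the exchange is measured by the invariant $\mathcal T=\det C=1-\det A$, which is also used in Ref. [16]. We find (App. B)

$$
\mathcal T(t)=\lambda^2\left[\frac{\sin^2(\Delta t/2)}{\Delta^2}-\frac{\sin^2(\Sigma t/2)}{\Sigma^2}\right].\tag{6}
$$

**Result 1.**

(a) A single pulse gives an exact exchange if and only if there are integers $m_+>m_-\ge1$ of opposite parity such that

$$
\gamma=\frac{2m_+m_-}{m_+^2+m_-^2},\qquad \lambda\sqrt\gamma=\frac{m_+^2-m_-^2}{m_+^2+m_-^2},\qquad t=\pi\sqrt{\frac{m_+^2+m_-^2}{2}}.
$$

In particular, this never happens at resonance, $\gamma=1$.

(b) If $\mathcal T(t_*)=1/2$, two pulses of duration $t_*$ with suitable phase shifts between them give an exact exchange. Six such pulses with phase shifts give the SWAP operation, with no residual squeezing.

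(c) At resonance, such a $t_*$ exists for every $\lambda>0$. For $\lambda\le2/\sqrt3$, one can take $t_*\le\pi/(2\lambda)+\pi$.

Part (a) is a commensurability condition of the kind found in Refs. [12,13]. It shows that the resonant transfer in Ref. [4] is necessarily approximate.

Part (b) uses the interference idea of Refs. [14–16]. Here no auxiliary squeezing is needed, because the HH has a time-reversal symmetry. At small $\lambda$, the two pulses together last at most $2\pi$ longer than the usual transfer time $\pi/\lambda$.

## IV. Scheme II. Limits on the Generation of Nonclassicality

### A. A sharp limit for all Hopfield systems

**Result 2.** Let the input be of class $w$. Let the coupling matrix $L$ start at zero, undergo jumps of norms $\delta_1,\dots,\delta_m$ at arbitrary times, and end with norm $s$. Phase shifts are allowed whenever $L=0$. Then every photon mode and every matter mode obeys

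$$
1+Q\ \ge\ \frac{w^2}{\sqrt{1+s^2}}\prod_{i=1}^m\frac1{g(\delta_i)}.\tag{7}
$$

In particular, during or after the last of $n$ pulses of strength $s$, a classical input gives

$$
\boxed{\,1+Q\ \ge\ \frac{1}{\sqrt{1+s^2}}\left(\sqrt{1+\frac{s^2}{4}}-\frac s2\right)^{2n-1}.}\tag{8}
$$

For every $s>0$ and $n\ge1$, the right side of Eq. (8) is the infimum of $1+Q$ over Hopfield systems, timings, coherent inputs, and photon modes. Two cavity modes and two matter modes suffice to approach it.

*Proof of the bounds.* Take a quadrature $\hat\xi$ of the observed mode, with $N_0(\hat\xi)=1$. By Eq. (5), $N_L(\hat\xi)\ge(1+s^2)^{-1/2}$ for the final coupling.

Now propagate $\hat\xi$ backward. Between jumps, the quantity (3) for the current coupling is conserved. At jump $i$ it decreases by at most the factor $g(\delta_i)$, by Eq. (4). At the initial time it is $N_0$. Hence, in each Gaussian component of the input, twice the final variance of $\hat\xi$ is at least the right side of Eq. (7). The Lemma gives Eq. (7).

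Up to the end of the $n$th pulse there are $2n-1$ jumps, which gives Eq. (8). Later free evolution maps photon modes to photon modes and matter modes to matter modes, so the bound persists. Sharpness is proved in App. C. ∎

For $n=1$, Eq. (8) limits every constant-coupling version of Scheme II, at all times and therefore also on time average. At small $s$ the limit is $Q\ge-s/2+O(s^2)$. Reaching $Q=-0.9$ requires $s>2.9$. Disorder, additional modes, and classical correlations in the input cannot change this.

The bound also covers smooth switching. Let $L(t)$ start at zero and have finite total variation $\mathcal V$ in the operator norm. Step functions that sample $L(t)$ have variation at most $\mathcal V$, and their propagators converge to that of $L(t)$. Since $g(\delta)\le e^{\delta/2}$,

$$
1+Q\ \ge\ \frac{w^2e^{-\mathcal V/2}}{\sqrt{1+s^2}}.\tag{9}
$$

This is a multimode light-matter counterpart of the single-oscillator bound of Ref. [11].

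### B. Exact optimum for the two-mode model

For the model of Ref. [4], the optimum can be found at each value of the parameters. Define

$$
\sigma_*=\begin{cases}
\dfrac{1+r^2}{\gamma r^2+(1+\lambda r)^2},&\gamma\le\mu^{-1},\\[3mm]
\dfrac{1+\gamma}{\gamma+\mu},&\mu^{-1}\le\gamma\le\mu,\\[3mm]
1-\dfrac{\lambda^2(\gamma-1)}{\Delta^2},&\gamma\ge\mu,
\end{cases}\tag{10}
$$

where $r=\max(r_0,r_1)$ and

$$
r_0=\frac{\Gamma-1+\sqrt{(\Gamma-1)^2+4\lambda^2}}{2\lambda},\qquad r_1=\frac{2\gamma\lambda}{1-\gamma\Gamma}.
$$

The middle range is the resonance window $|\omega-\Omega|\le\omega_d$.

**Result 3.** For an input of class $w$, during or after the last of $n$ pulses, both light and matter obey

$$
1+Q\ \ge\ w^2\,\sigma_*\left(\frac{\gamma+\mu^{-1}}{\gamma+\mu}\right)^{n-1}.\tag{11}
$$

Suppose that $\Omega_+/\Omega_-$ is irrational, the matter starts in its ground state, and the cavity starts in a coherent state. Then the right side, with $w=1$, is the infimum over durations, phase shifts, and coherent amplitudes. This holds for $n=1$ at every detuning, and for every $n$ in the resonance window.

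The proof is in App. D. With $n=1$, it gives the exact optimum $Q_*=\sigma_*-1$ of Scheme II, which is the same for light and matter. At resonance,

$$
Q_*=-\frac{\lambda}{\sqrt{4+\lambda^2}}.\tag{12}
$$

The effect is thus of first order in $\lambda$ at resonance, although the time average found there in Ref. [4] is nonnegative. Similarly, Ref. [4] found no negative photon time average for a red-detuned cavity at $\lambda=0.5$, whereas Eq. (10) gives $Q_*\approx-0.26$ at $\gamma=0.8$.

These transient values can be kept. Switching off the coupling freezes the number distributions, so the long-time average of $Q$ equals its value at the switch.

### C. A fast sequence that approaches $Q=-1$

The infima above may require long waiting times. The following resonant sequence, with $n\ge2$, has a short and explicit duration. Its first step uses the quarter-period timing of Ref. [10].

1. Apply $n-1$ pulses of duration $\pi/(2\sqrt\mu)$, separated by gaps of duration $\pi/2$. This squeezes the upper polariton.
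2. Apply one pair of phase shifts, during a gap of duration $\tau$.
3. Apply a pulse of duration $t_1\le\pi/(2\lambda)$. This moves the squeezing into the cavity.

**Result 4.** At $\gamma=1$ and for every $\lambda>0$, the phase shifts and $t_1$ can be chosen so that a suitable coherent input of the two modes gives, in the limit of large amplitude,

$$
1+Q\ \le\ \frac{2\mu}{1+\mu}\,\mu^{-(n-1)}.\tag{13}
$$

The total duration is at most $(n-1)\pi+\tau+\pi/(2\lambda)$.

The construction is in App. E. The right side of Eq. (13) equals the lower bound (11) for $n-1$ pulses, so the sequence uses at most one pulse more than necessary. It also shows that the exponent in Eq. (9) is sharp: as $\lambda\to0$ at fixed $\mathcal V=2n\lambda$, the right side of Eq. (13) tends to $e^{-\mathcal V/2}$.

For example, take the strong-coupling value $\lambda=0.05$ of Ref. [4]. With constant coupling, no classical input gives $Q<-0.025$. With 48 pulses, Eq. (13) gives $Q<-0.9$ in a time below $180+\tau$. For comparison, one beating period is $4\pi/\lambda\approx251$.

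## V. How to Access the Nonclassical States

Suppose both bare modes decay to vacuum at rate $\kappa$, with the Lindblad dissipators $\kappa\mathcal D[\hat a]$ and $\kappa\mathcal D[\hat b]$ for the cavity and the matter. This loss model is intended for $\lambda\ll1$. The sequence of Result 4 then gives, at large amplitude (App. E),

$$
1+Q\ \le\ \frac{2\mu}{1+\mu}\left[\mu^{-(n-1)}+\kappa\left(\frac{\pi}{2\lambda}+\tau+\frac{\pi\sqrt\mu}{\lambda}\right)\right].\tag{14}
$$

For small $\lambda$ and large $n$, the right side is approximately $3\pi\kappa/(2\lambda)+\kappa\tau$. The condition for strongly sub-Poissonian light is therefore ordinary strong coupling, $\kappa\ll\lambda$, together with $\kappa\tau\ll1$.

After the last pulse the cavity is decoupled from the matter. If it then decays only through an output mirror, standard input-output theory [18] maps its state onto the outgoing wave packet with envelope $\sqrt\kappa\,e^{-\kappa t/2}$. Counting photons in that wave packet with efficiency $\eta$ yields the Mandel parameter $\eta Q$.

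## VI. Conclusions and Outlook

Equation (8) is the sharp limit on sub-Poissonian statistics generated by a Hopfield system from classical inputs. It depends only on the diamagnetic coupling and the number of pulses. Equation (10) gives the exact optimum of the constant-coupling scheme of Ref. [4]. With a switchable coupling, states can be exchanged exactly at any coupling strength, and $Q$ can approach $-1$ without ultrastrong coupling.

The results have three limitations. First, they concern harmonic matter, and anharmonic matter may violate the bounds. Second, the switching is modeled as a time dependence of the couplings in Eq. (1). Such models are gauge dependent, so the appropriate form is set by the switching mechanism [19]. Third, the optimal values of $Q$ are infima, approached at large amplitude and in general at long times. Finding the best $Q$ at a fixed duration and photon number remains open.

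## Appendix A: Noise Inequalities

We use the Löwner–Heinz theorem [20]: for positive definite matrices, $Y\le Y'$ implies $Y^{1/2}\le Y'^{1/2}$. We also use that $Y\le Y'$ implies $Y'^{-1}\le Y^{-1}$.

**Equation (4).** Let $\delta=\|L'-L\|$. We have $T_{L'}=T_{L'-L}T_L$. A singular value decomposition of $L'-L$ splits $T_{L'-L}$ into identity blocks and $2\times2$ shears of size at most $\delta$. A shear of size $d$ has singular values $g(d)^{\pm1}$. Writing $g=g(\delta)$, we obtain

$$
g^{-2}W_L^2\le W_{L'}^2\le g^2W_L^2.
$$

Taking square roots and inverses gives $W_{L'}\ge W_L/g$ and $W_{L'}^{-1}\ge W_L^{-1}/g$. Equation (4) follows from Eq. (3).

**Equation (5).** Let $[Y]$ denote either the light block or the matter block of a positive definite matrix $Y$. The Schur complement formula gives $[Y^{-1}]\ge[Y]^{-1}$, and block multiplication gives $[Y]^2\le[Y^2]$. Hence

$$
[Y^{-1}]\ge[Y^2]^{-1/2}.\tag{A1}
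$$

The diagonal blocks of $T_L^{\mathsf T}T_L$ are $1$ and $1+L^{\mathsf T}L$. Those of its inverse are $1+LL^{\mathsf T}$ and $1$. Therefore $[W^{\pm2}]\le(1+s^2)[D]^{\pm2}$. Applying Eq. (A1) to $Y=W^{\pm1}$ yields

$$
[W^{\mp1}]\ge(1+s^2)^{-1/2}[D]^{\mp1},
$$

which is Eq. (5).

**The Lemma.** Consider a one-mode Gaussian state with mean $\mathbf d$ and covariance matrix $V/2$. Let $\sigma_1,\sigma_2$ be the eigenvalues of $V$. The standard Gaussian moments are

$$
\langle\hat n\rangle=\frac{|\mathbf d|^2}{2}+\frac{\sigma_1+\sigma_2-2}{4},\qquad
\operatorname{Var}\hat n=\frac{\mathbf d^{\mathsf T}V\mathbf d}{2}+\frac{\sigma_1^2+\sigma_2^2-2}{8}.
$$

The converse statement follows by letting $|\mathbf d|\to\infty$. For the direct statement, write

$$
\operatorname{Var}\hat n-\sigma\langle\hat n\rangle=\frac{\mathbf d^{\mathsf T}(V-\sigma)\mathbf d}{2}+\frac{(\sigma_1-1)^2+(\sigma_2-1)^2}{8}+\frac{(1-\sigma)(\sigma_1+\sigma_2-2)}{4}.
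$$

Each term is nonnegative, because $V\ge\sigma$, $\sigma\le1$, and $\sigma_1\sigma_2\ge1$. The inequality extends to mixtures, since the variance is concave in the state and the mean is linear.

## Appendix B: Exact Exchange

In the two-mode model,

$$
W^2=\begin{pmatrix}1&-\lambda\sqrt\gamma\\-\lambda\sqrt\gamma&\gamma\Gamma\end{pmatrix}.\tag{B1}
$$

Let $h$ be the squared photon component of its normalized upper eigenvector. Then $h(1-h)=\gamma\lambda^2/(\Sigma\Delta)^2$. The block $A$ is similar to $hS_++(1-h)S_-$, where

$$
S_\pm=\begin{pmatrix}\cos\Omega_\pm t&\Omega_\pm^{-1}\sin\Omega_\pm t\\-\Omega_\pm\sin\Omega_\pm t&\cos\Omega_\pm t\end{pmatrix}.
$$

Direct evaluation gives

$$
1-\det A=h(1-h)\big[2-\operatorname{tr}(S_+^{-1}S_-)\big],\qquad
\operatorname{tr}(S_+^{-1}S_-)=\frac{\Sigma^2\cos\Delta t-\Delta^2\cos\Sigma t}{2\gamma}.
$$

With $\Sigma^2-\Delta^2=4\gamma$, this is Eq. (6).

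Write $\bar A$ for the adjugate of $A$. Every two-mode symplectic matrix satisfies

$$
S^{-1}=\begin{pmatrix}\bar A&\bar C\\\bar B&\bar G\end{pmatrix}.
$$

Hence $\det A+\det C=1$ and $\bar AB+\bar CG=0$. In particular, $A=0$ implies $G=0$.

**Part (a).** If $A=0$, then $hS_+=-(1-h)S_-$. Taking determinants gives $h=1/2$, which means $\gamma\Gamma=1$. Since $\Omega_+\ne\Omega_-$, the off-diagonal entries of $S_+=-S_-$ force both sines to vanish. Thus $\Omega_\pm t=m_\pm\pi$, with $m_\pm$ of opposite parity.

At $\gamma\Gamma=1$, Eq. (B1) gives $\Omega_\pm^2=1\pm\lambda\sqrt\gamma$. Together with $\Omega_+\Omega_-=\gamma$, this yields the stated values. Conversely, those values give $h=1/2$ and $S_+=-S_-$.

**Part (b).** Let $Z=\operatorname{diag}(1,-1)$. The HH is even in $\hat{\mathbf y}$, so $S^{-1}=(Z\oplus Z)S(Z\oplus Z)$. This gives $A=Z\bar AZ$ and $B=Z\bar CZ$.

At $t_*$ we have $\det A=\det C=1/2$. For rotations $R_1,R_2$, the cavity block of $S'=S(R_1\oplus R_2)S$ is therefore

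$$
AR_1A+BR_2C=\tfrac12Z\big(A^{-1}ZR_1A+C^{-1}ZR_2C\big).\tag{B2}
$$

Since $\det(CA^{-1})=1$, we can write $CA^{-1}=O_2YO_1^{\mathsf T}$, with $O_{1,2}$ rotations and $Y$ diagonal. Choose the rotations

$$
R_1=ZO_1ZO_1^{\mathsf T},\qquad R_2=-ZO_2ZO_2^{\mathsf T}.
$$

Then $(CA^{-1})ZR_1(CA^{-1})^{-1}=O_2ZO_2^{\mathsf T}=-ZR_2$, so Eq. (B2) vanishes. The exchange is exact.

The matrix $S'$ has the same time-reversal symmetry as $S$. Its two off-diagonal blocks therefore have the same singular values $e^{\pm\ell}$. Up to rotations on either side, both equal $U=\operatorname{diag}(e^\ell,e^{-\ell})$.

Apply $S'$ three times, with phase shifts in between. Each of the two states passes through three factors $U$, and the rotations between these factors can be chosen independently for the two states. As $\theta$ runs from $0$ to $\pi/2$, the largest singular value of $UR(\theta)U$ passes continuously from $e^{2\ell}$ to $1$. For some $\theta$ it equals $e^\ell$, and the product is again $U$ up to rotations. The third factor then removes the squeezing, because $UR(\pi/2)U=R(\pi/2)$. Final phase shifts give the SWAP.

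**Part (c).** At resonance $\Delta=\lambda$. Put $\rho=\lambda/\Sigma\in(0,1)$ and $\rho'=\min(\rho,1-\rho)$. At $t=2\pi k/\Sigma$, Eq. (6) gives $\mathcal T=\sin^2(\pi k\rho')$.

For $k=\lceil1/(4\rho')\rceil$, we have $1/4\le k\rho'<3/4$, so $\mathcal T\ge1/2$. Since $\mathcal T(0)=0$, there is a $t_*\le2\pi k/\Sigma$. If $\lambda\le2/\sqrt3$, then $\rho'=\rho$, and $2\pi k/\Sigma\le\pi/(2\lambda)+\pi$.

## Appendix C: Sharpness of the Multimode Limit

The factors in Eq. (8) are optimized by two different light-matter pairs. We construct both pairs and couple them weakly. Write $g=g(s)$, and begin with $L$ equal to $s$ times the $2\times2$ identity.

Pair 1 has $\Omega_1=\epsilon\omega_1$, with $\epsilon$ small, so

$$
W_1^2=\omega_1^2\begin{pmatrix}\epsilon^2&-\epsilon s\\-\epsilon s&1+s^2\end{pmatrix}.
$$

Choose $\omega_1$ so that its upper polariton frequency is $g$. As $\epsilon\to0$, we have $\omega_1\to g/\sqrt{1+s^2}$. The lower frequency is of order $\epsilon$, and so is the matter component of the upper eigenvector $\mathbf e_1$. The observable $\hat q_1$ therefore has

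$$
\mathbf z=(1+s^2)^{-1/4}\,\mathbf e_1+O(\sqrt\epsilon).
$$

Pair 2 has $\Omega_2=\omega_2=1$. Its upper polariton frequency is also $g$. The corresponding eigenvector $\mathbf e_2$ has a nonzero matter component.

Now set $L=sR(\chi)$, where $R(\chi)$ is a rotation by a small angle. This keeps $\|L\|=s$ and $L^{\mathsf T}L=s^2$. To first order in $\chi$, the change in $W^2$ only connects the two pairs. Its matrix element between $\mathbf e_1$ and $\mathbf e_2$ is

$$
\pm s\chi\,\big(\omega_1e_{1,\mathrm{ph}}\,e_{2,\mathrm{mat}}-\Omega_1e_{1,\mathrm{mat}}\,e_{2,\mathrm{ph}}\big),
$$

which is nonzero for small $\epsilon$.

Fix such an $\epsilon$ and let $\chi\to0$. By degenerate perturbation theory, two eigenvectors of $W$ tend to $(\mathbf e_1\pm\mathbf e_2)/\sqrt2$. Their frequencies $\nu_\pm$ are distinct and tend to $g$.

Choose the duration $t$ of the last pulse within $2\pi/\nu_+$ of $\pi/|\nu_+-\nu_-|$, with $e^{i\nu_+t}=i$. Then $e^{i\nu_-t}\to-i$, and so $e^{iWt}\mathbf e_1\to i\mathbf e_2$. The vector $\mathbf z=i\mathbf e_2$ corresponds to $\mathbf u=0$ and $\mathbf v=g^{-1/2}\mathbf e_2$, for which $N_0=1/g$.

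Give the earlier pulses duration $\pi/(2g)$ and all gaps duration $\pi/2$. In the limit $\chi\to0$, each gap and the pulse before it act on $(\mathbf u,\mathbf v)$ as

$$
(0,\mathbf e_2)\mapsto(-\mathbf e_2,0)\mapsto(0,-\mathbf e_2/g).
$$

They multiply $N_0$ by $g^{-2}$. By Eq. (4), the remainder of order $\sqrt\epsilon$ grows by a factor that depends only on $s$ and $n$.

Taking $\chi\to0$ and then $\epsilon\to0$, twice the final variance of $\hat q_1$ tends to $g^{-(2n-1)}/\sqrt{1+s^2}$ for any coherent input. The evolution of the mean values is invertible, so the input can be chosen to give an arbitrarily large final displacement along $\hat q_1$. The Lemma completes the proof.

## Appendix D: Optimum of the Two-Mode Model

### 1. Reduction to a quadratic problem

Write $\hat\xi=a_1\hat P+a_2\hat q-b_1\hat X+b_2\hat p$. A pulse conserves $E=\mathbf z^\dagger W\mathbf z$ and $F=\gamma\,\mathbf z^\dagger W^{-1}\mathbf z$. From Eq. (B1),

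$$
E=a_1^2+\gamma a_2^2+(b_1-\lambda b_2)^2+\gamma b_2^2,\qquad
F=\gamma a_1^2+(a_2+\lambda a_1)^2+\gamma b_1^2+b_2^2.
$$

The photon quadrature $\hat q\cos\varphi+\hat p\sin\varphi$ has $F=1$ and $E=\gamma+\lambda^2\sin^2\varphi$. After backward propagation through one pulse, its $N_0$ is therefore at least

$$
\min\{\,|\mathbf a|^2+|\mathbf b|^2:\ F=1,\ \gamma\le E\le\Gamma\,\}.\tag{D1}
$$

This minimum is at most 1, since $\hat q$ itself is feasible.

The values of $E$ and $F$ determine the moduli of the two polariton components of $\mathbf z$. If $\Omega_+/\Omega_-$ is irrational, Kronecker's theorem makes the two phases dense on the torus. Every feasible point of Eq. (D1) is then approached.

The map $(a_1,a_2,b_1,b_2)\mapsto(-b_2,b_1,a_2,-a_1)$ conserves $N_0$, interchanges $E$ and $F$, and interchanges light and matter quadratures. The problem for matter is thus the same.

### 2. Solution

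For $\alpha,\beta\ge0$, the form $\alpha E+\beta F$ has the $\mathbf a$ and $\mathbf b$ blocks

$$
\begin{pmatrix}\alpha+\beta\Gamma&\beta\lambda\\\beta\lambda&\alpha\gamma+\beta\end{pmatrix},\qquad
\begin{pmatrix}\alpha+\beta\gamma&-\alpha\lambda\\-\alpha\lambda&\alpha\Gamma+\beta\end{pmatrix}.
$$

Their determinants are equal, and the first trace exceeds the second by $(\beta-\alpha)\lambda^2$. The largest eigenvalue $\Lambda$ therefore lies in the first block if $\beta\ge\alpha$, and in the second if $\alpha\ge\beta$.

Every feasible point obeys $N_0\ge(\alpha\gamma+\beta)/\Lambda$. A feasible top eigenvector attains this bound if it has $E=\gamma F$, or if $\alpha=0$. It suffices to exhibit such a vector in each range. Its value of $N_0/F$ is then the minimum.

*Case $\mu^{-1}\le\gamma\le\mu$.* Take $\alpha=\beta=1$. Both blocks have eigenvalues $\gamma+\mu^{\pm1}$. The top eigenvectors are $\mathbf a=(\sqrt\mu,1)$ and $\mathbf b=(-1,\sqrt\mu)$, with $E/F=\mu^{-1}$ and $E/F=\mu$, respectively. Some combination of them has $E/F=\gamma$. The minimum is $(1+\gamma)/(\gamma+\mu)$.

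*Case $\gamma\ge\mu$.* Take $\alpha=1$ and $\beta=\gamma\lambda^2/(\gamma-1)^2\le1$. The vector $\mathbf b=(\lambda,1-\gamma)$ is an eigenvector of the second block, with eigenvalue $\gamma(1+\beta)$. It is the top eigenvector, because its components have opposite signs and the off-diagonal entry is negative. It has $F=\Delta^2$ and $E=\gamma\Delta^2$. The minimum is $[\lambda^2+(\gamma-1)^2]/\Delta^2$.

*Case $\gamma\le\mu^{-1}$.* Take $\beta=1$ and $0\le\alpha\le1$. The top eigenvector is $\mathbf a=(r,1)$, where $r>0$ solves

$$
\lambda(r-r^{-1})=\Gamma-1+\alpha(1-\gamma).
$$

As $\alpha$ runs from 0 to 1, $r$ increases from $r_0$ to $\sqrt\mu$. For this vector, $E-\gamma F=(1-\gamma\Gamma)\,r(r-r_1)$. In the present range $\gamma\Gamma<1$, and $r_1$ increases with $\gamma$, reaching $\sqrt\mu$ at $\gamma=\mu^{-1}$.

If $r_1\ge r_0$, choose $\alpha$ so that $r=r_1$, which gives $E=\gamma F$. Otherwise take $\alpha=0$ and $r=r_0$. Then $E>\gamma F$, and

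$$
\Gamma F-E=(\Gamma r+\lambda)^2-r^2=(\Lambda^2-1)r^2>0,
$$

because $\Lambda=1+\lambda r$. The vector is therefore feasible after normalization. In both cases, $N_0/F$ is the first line of Eq. (10).

Thus the minimum (D1) equals $\sigma_*$.

### 3. Several pulses

Since $W+\gamma W^{-1}=\Sigma$, we have $N_L=(E+F)/\Sigma$. The eigenvalues found above give

$$
cN_0\le N_L\le c^{-1}N_0,\qquad c^2=\frac{\gamma+\mu^{-1}}{\gamma+\mu}.
$$

Each earlier pulse conserves $N_L$, so it multiplies $N_0$ by at least $c^2$. With the Lemma, this proves Eq. (11).

For sharpness in the window, write $N_L=\mathbf a^{\mathsf T}M^{-1}\mathbf a+\mathbf b^{\mathsf T}M\mathbf b$, where $M=D^{-1/2}WD^{-1/2}$. The minimizer of Eq. (D1) lies in the top eigenspace of $E+F$, so $M\mathbf a=c\,\mathbf a$ and $M^{-1}\mathbf b=c\,\mathbf b$.

In each gap, rotate both modes by a quarter turn. By Kronecker's theorem, each earlier pulse can be chosen with $e^{iWt}$ arbitrarily close to $i$. In that limit, a gap and a pulse act as

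$$
(\mathbf a,\mathbf b)\mapsto(-\mathbf b,\mathbf a)\mapsto(-M\mathbf a,-M^{-1}\mathbf b)=-c\,(\mathbf a,\mathbf b).
$$

This attains the factor $c^2$ for every pulse.

It remains to produce the required final displacement from a displacement of the cavity alone. The determinant of the block that maps the initial cavity quadratures to those of the observed mode is analytic in the pulse durations. It is not identically zero, as Eq. (6) shows when only one duration is nonzero. An arbitrarily small change of the durations therefore makes this block invertible, and the Lemma applies.

## Appendix E: The Fast Sequence and Loss

At resonance $D=1$ and $\Omega_\pm=\mu^{\pm1/2}$. The eigenvectors of $W$ are

$$
\mathbf e_+=\frac{(-1,\sqrt\mu)}{\sqrt{1+\mu}},\qquad \mathbf e_-=\frac{(\sqrt\mu,1)}{\sqrt{1+\mu}}.
$$

Put $\boldsymbol\zeta=\mathbf a+i\mathbf b$, so that $N_0=|\boldsymbol\zeta|^2$. Phase shifts multiply the two components of $\boldsymbol\zeta$ by arbitrary phases.

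Propagating $\hat q$ backward through a pulse of duration $t$ gives

$$
\boldsymbol\zeta=\frac{\sqrt\mu\,f_+\mathbf e_++f_-\mathbf e_-}{\sqrt{1+\mu}},\qquad f_\pm=\cos\Omega_\pm t+\frac{i\sin\Omega_\pm t}{\Omega_\pm}.
$$

Since $|f_+|^2\le1$ and $|f_-|^2\le\mu$, we have $N_0\le2\mu/(1+\mu)$ at all times. The fraction of $N_0$ in the photon component is

$$
\frac{|\mu f_++f_-|^2}{(1+\mu)\,(\mu|f_+|^2+|f_-|^2)}.
$$

It equals 1 at $t=0$. Because $\operatorname{Re}(f_+f_-^*)=\cos\lambda t$, it is at most $\mu/(1+\mu)$ at $t=\pi/(2\lambda)$. Let $t_1$ be the first time at which it equals $\mu/(1+\mu)$.

This value is the photon fraction of $\mathbf e_+$. The phase shifts of step 2 can therefore turn $\boldsymbol\zeta$ into a real multiple of $\mathbf e_+$. Each pulse of step 1 maps $\mathbf e_+$ to $i\mu^{-1/2}\mathbf e_+$, and each gap multiplies by $i$. After $n-1$ such pulses, $N_0$ has decreased by the factor $\mu^{n-1}$. Choosing the coherent input so that the final displacement is large and along $\hat q$ gives Eq. (13).

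With equal damping of both modes, the state remains Gaussian. The mean values acquire the overall factor $e^{-\kappa t/2}$, and the equation for twice the covariance matrix acquires the term $-\kappa(V-1)$. Let $\hat\xi_t$ be $\hat q$ propagated backward for a time $t$ without loss. For a sequence of total duration $t_f$,

$$
2\operatorname{Var}\hat q=e^{-\kappa t_f}N_0(\hat\xi_{t_f})+\kappa\int_0^{t_f}e^{-\kappa t}N_0(\hat\xi_t)\,dt.
$$

During steps 2 and 3, which last at most $\tau+\pi/(2\lambda)$, we have $N_0\le2\mu/(1+\mu)$. Count the cycles of step 1 backward, with $j=0,1,\dots$. Cycle $j$ lasts less than $\pi$, and throughout it $N_0\le2\mu^{1-j}/(1+\mu)$. Bounding the exponentials by 1 and using $\sum_j\mu^{-j}=\sqrt\mu/\lambda$ gives Eq. (14).
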